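\documentclass[a4paper]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\KL}{KL}

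\title{Linear Equivalence for Nonlinear Random Neural Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60B20, 60K35, 82C32}
\keywords{Random neural network, covariance matrix, Ginibre ensemble, mean-field theory}

\begin{document}

\begin{abstract}
We study the network $x_{t+1}=gJ\phi(x_t)+\sigma\xi_{t+1}$, where $J$ is a frozen $N\times N$ real Ginibre matrix, $\phi$ is an odd sigmoid and $\xi$ is white noise. We prove that at every time lag the stationary covariance matrix of $\phi(x_t)$ equals that of an explicit linear network with the same $J$, up to an error of bounded Hilbert--Schmidt norm. This holds for all $g,\sigma>0$, including the range where the dynamics is predicted to be chaotic. Thus the correlations between neurons, which have size $N^{-1/2}$, are given by the resolvent of $J$ outside its spectrum with root mean square error $O(N^{-1})$. We deduce the limiting covariance spectrum and a closed formula for the dimension of the activity.
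\end{abstract}

\maketitle

\section{Introduction}

In a large network with independent random couplings, different neurons look independent. This is the basis of the mean-field theory of Sompolinsky, Crisanti and Sommers \cite{SCS}. The model treated here is its noise-driven version in discrete time \cite{MSS},
\begin{equation}\label{eq:net}
x_{t+1}=gJ\phi(x_t)+\sigma\xi_{t+1},\qquad x_t\in\R^N,
\end{equation}
where $J$ has independent Gaussian entries of variance $1/N$ and a typical choice of $\phi$ is $\tanh$. The independence is only approximate. Two neurons are expected to have a correlation of order $N^{-1/2}$, and since there are about $N^2$ pairs, these correlations affect the spectrum of the covariance matrix at leading order. They decide, for example, how many dimensions the activity occupies.

This paper determines these correlations in the stationary state, for a given sample of $J$. For linear $\phi$ the answer is a contour integral of two resolvents of $J$; see \cite{EKR,HS} for the analysis of such networks in continuous time. For nonlinear networks, Clark, Abbott and Litwin-Kumar \cite{CAL} computed the mean square correlation, and hence the dimension, by a cavity argument. Shen and Hu \cite{SH} then proposed that the whole covariance matrix is that of a linear network with the same couplings and a renormalized gain, even in the chaotic phase. A cavity derivation of this \emph{linear equivalence} is given in \cite{Cl}. These works concern continuous time and are not rigorous. Theorem \ref{thm:main} proves linear equivalence for \eqref{eq:net}, with no restriction on $g$ or $\sigma>0$.

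There is a parallel question for symmetric couplings. The covariance matrix of the Sherrington--Kirkpatrick model at high temperature is described by a resolvent of the coupling matrix, and its boundedness was proved in \cite{EG,BXY}. There one has a Gibbs measure to work with. For \eqref{eq:net} the invariant measure is not explicit, and it depends on $J$ through arbitrarily long stretches of the dynamics. Moreover, for $\phi=\tanh$, $g>1$ and small $\sigma$, nearby trajectories driven by the same noise are predicted to separate exponentially \cite{MSS}. Estimates based on the Jacobian of \eqref{eq:net} then deteriorate with time, while we need precision $N^{-1}$ at infinite time.

We use a consequence of the functional central limit theorem of Erd\H{o}s and Ji \cite{EJ}. They reach an analytic function $f(J)$ through a contour outside the spectrum, where the resolvent is bounded, and show that $f(J)$ consists of a scalar and a traceless part that fluctuates like a Ginibre matrix. Their covariances come from integration by parts, which leaves products of resolvents with deterministic matrices in between, and a local law replaces these products by their deterministic values. We bound powers of $J$ through such a contour. Part of our argument resembles their scheme but concerns a nonlinear function of $J$, namely the flow of the mean-field equations. Its Jacobians are products of copies of $J$ with diagonal matrices in between. We show that the average slope of $\phi$ always places us outside the spectrum, so these products decay even when the Jacobians of \eqref{eq:net} grow. We then prove a local law for them that is uniform over \emph{all} admissible diagonal matrices. The uniformity matters because in the stationary state the diagonal matrices depend on $J$.

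The local law implies that the mean-field flow, as a function of its initial mean and variance, solves the heat equation up to an exponentially decaying error. The same is true of an associated flow of covariance matrices. Summing these errors over time gives the theorem. We also need to know that the mean-field flow relaxes from every initial point, and we prove this by an entropy argument.

We briefly recall the rigorous history. Mean-field limits for asymmetric networks on bounded time intervals were obtained by large deviations in \cite{BG,MoS,FMT}. Universality in the law of the couplings is studied in \cite{DLZ,To}, and quantitative propagation of chaos in \cite{AH}. We know of no earlier theorem identifying the stationary correlations of order $N^{-1/2}$ in a strongly coupled nonlinear network. Besides \cite{EJ}, we borrow the following ideas. The mean-field equations for a fixed sample are the analogue of those derived by M\'ezard and Sakellariou \cite{MS} for kinetic Ising models. Telescoping along a limiting flow is a standard route to uniform-in-time estimates \cite{MM,DT}. The conditioning in Section \ref{sec:words} is Bolthausen's \cite{Bo}. The averaged path density in Section \ref{sec:relax} is the one used in \cite{BG,MoS}, and deriving Gaussianity from an entropy inequality is in the spirit of \cite{BS}.

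Section \ref{sec:model} contains the model and the results. In Section \ref{sec:outline} we state three propositions and deduce the results from them. The propositions are proved in Sections \ref{sec:words}, \ref{sec:heat} and \ref{sec:relax}.

\subsection{Notational conventions}
For $u\in\R^N$ we write $\|u\|$ for the Euclidean norm, $|u|=N^{-1/2}\|u\|$, $\av{u}=N^{-1}\sum_iu_i$, and $[u]$ for the diagonal matrix with diagonal $u$. We also put $|[u]|=|u|$. Functions and products of vectors act coordinatewise. A scalar added to a vector or a matrix stands for a constant vector or a multiple of $I$.

For a matrix $A$, $\|A\|$ is the operator norm, $\|A\|_p=(\sum_{ij}|A_{ij}|^p)^{1/p}$, $\av{A}=N^{-1}\Tr A$, and $\diag A$ is the vector of diagonal entries. The entrywise product is denoted by $\circ$. We set
\[
\|A\|_*=\|\diag A\|+\|A\|_4\le 2\|A\|_2 .
\]
For vectors, $O(r)$ refers to $\|\cdot\|$, and for matrices, $O_2(r)$ refers to $\|\cdot\|_2$. The letters $\zeta$ and $\xi$ denote a standard Gaussian variable and vector, independent of everything else. Constants are deterministic and independent of $N$. A statement holds \emph{eventually} if almost surely it holds for all large $N$, however the matrices of different sizes are coupled.

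\section{Model and results}\label{sec:model}

\begin{defn}
Fix $g,\sigma>0$ and a function $\phi:\R\to[-1,1]$ that is odd, not identically zero, concave on $[0,\infty)$, and smooth with bounded derivatives of every order. Let $J$ be an $N\times N$ matrix with independent $\mathcal N(0,1/N)$ entries. Given $J$, the \emph{network} is the Markov chain \eqref{eq:net}, where the $\xi_t$ are independent standard Gaussian vectors.
\end{defn}

Since $\phi$ is bounded, the chain satisfies Doeblin's condition. It therefore has a unique invariant law, which is symmetric under $x\mapsto-x$. For the stationary chain, with $J$ fixed, define the covariance matrices
\[
K(\tau)=\E\big[\phi(x_\tau)\phi(x_0)^\top\big],\qquad \tau\ge0 .
\]

Put $\bar q=\sigma^2+g^2$, $\theta=g^2/\bar q$ and $F(s)=\sigma^2+g^2\E\phi(\sqrt s\zeta)^2$. Our assumptions give $0\le x\phi'(x)\le\phi(x)$ for $x\ge0$, so
\begin{equation}\label{eq:F}
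0\le sF'(s)\le F(s)-\sigma^2\le\theta F(s).
\end{equation}
Thus $F$ is a strict contraction in the variable $\log s$. It has a unique fixed point $q\in[\sigma^2,\bar q]$, and $F'(q)\le\theta$. Let
\[
a=\E\phi'(\sqrt q\zeta),\qquad \alpha=ga,\qquad \chi=\E\phi(\sqrt q\zeta)^2,\qquad \kappa=(1-\alpha^2)\chi .
\]
Integration by parts and the Cauchy--Schwarz inequality give $qa^2\le\chi$. Hence $0<\alpha^2\le(q-\sigma^2)/q<1$ for all $g$ and $\sigma$. The unit circle therefore lies outside the spectrum of $\alpha J$, by the following known bound.

\begin{lem}[{\cite[Lemma 6.1]{AEKN}, see also \cite[Lemma 2.2]{EJ}}]\label{lem:res}
For each $\delta>0$ there is $C$ such that, for every $D>0$ and all large $N$, we have $\sup_{|z|\ge1+\delta}\|(z-J)^{-1}\|\le C$ with probability at least $1-N^{-D}$.
\end{lem}

On this event Cauchy's formula gives
\begin{equation}\label{eq:pow}
\|J^k\|\le C(1+\delta)^{k+1},\qquad k\ge0.
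\end{equation}
So the matrix
\[
S=\sum_{k\ge0}\alpha^{2k}J^k(J^k)^\top=\frac1{2\pi}\int_{|z|=1}(z-\alpha J)^{-1}\big((z-\alpha J)^{-1}\big)^*\,|\dd z|
\]
is eventually well defined and bounded in norm. Our main result is the following.

\begin{thm}\label{thm:main}
There is a constant $C=C(\phi,g,\sigma)$ such that eventually
\begin{equation}\label{eq:main}
\sup_{\tau\ge0}\big\|K(\tau)-\kappa(\alpha J)^\tau S\big\|_2\le C .
\end{equation}
In particular, $\|K(0)\|$ is bounded uniformly in $N$.
\end{thm}

The proof also shows that the mean-field equations of a fixed sample are accurate for all times and all initial states. A \emph{test function} is a smooth $f:\R\to\R$ whose derivatives of positive order are bounded. Starting from $(h_0,\Delta_0)=(h,\Delta)\in\R^N\times[0,\bar q]$, define the \emph{flow}
\begin{equation}\label{eq:flow}
h_{t+1}=gJ\phi_t,\qquad \Delta_{t+1}=\sigma^2+g^2\av{(\phi^2)_t-\phi_t^2},\qquad\text{where}\quad f_t=\E f(h_t+\sqrt{\Delta_t}\,\zeta)\in\R^N .
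\end{equation}
We regard $f_t=f_t(h,\Delta)$ as a function of the initial point, and $f'_t$ means $(f')_t$.

\begin{thm}\label{thm:mf}
For each test function $f$ there is $C$ such that eventually
\[
\sup_{x\in\R^N}\ \sup_{t\ge0}\ \big\|\E[f(x_t)\mid x_0=x]-f_t(x,0)\big\|\le C .
\]
\end{thm}

\begin{rem}
The off-diagonal part of $\kappa S$ has Hilbert--Schmidt norm of order $N^{1/2}$, so the relative error in \eqref{eq:main} at $\tau=0$ is $O(N^{-1/2})$. The covariance of $x_0$ itself is exactly $\sigma^2+g^2JK(0)J^\top$, so it is determined to the same precision. The constants depend on $\sigma$. We make no claim about noiseless networks or continuous time.
\end{rem}

\subsection{The equivalent linear network}
The matrix $\kappa(\alpha J)^\tau S$ is the stationary covariance at lag $\tau$ of
\[
r_{t+1}=\alpha Jr_t+\sqrt\kappa\,\xi_{t+1}.
\]
This network is always stable. At the level of covariances, the nonlinearity only changes the gain and the strength of the noise, and the following quantities depend on it only through $\alpha$ and $\chi$.

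\begin{cor}\label{cor}
As $N\to\infty$ the following hold.
\begin{enumerate}
\item Almost surely, the empirical spectral distribution of $K(0)$ converges weakly to the law of $\kappa\sum_{k\ge0}\alpha^{2k}c^k(c^*)^k$, where $c$ is a standard circular element.
\item Almost surely, the participation ratio satisfies
\[
\frac{(\Tr K(0))^2}{N\Tr K(0)^2}\longrightarrow1-\alpha^4 .
\]
\item As a function of $J$, $\sqrt N\,K(0)_{12}/\chi$ converges in law to $\mathcal N\big(0,\alpha^4/(1-\alpha^4)\big)$.
\item Eventually, $\|K(1)K(0)^{-1}-\alpha J\|_2\le C$.
\end{enumerate}
\end{cor}

Part (2) is the counterpart for \eqref{eq:net} of the dimension formula of \cite{CAL}. Part (4) says that linear regression on the stationary activity recovers the couplings, up to the factor $\alpha$, with relative error $O(N^{-1/2})$. It is an analogue of the inversion formula of \cite{MS}.

\section{Outline of the proof}\label{sec:outline}

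Fix $\max(\alpha,F'(q))<\mu_0<\mu<1$ and put $B=1+\sup|\phi'|$. The symbol $\omega_t$ denotes a quantity of the form $C(1+t)^C\mu^t$, where $C$ may change from line to line. It may depend on the test functions and on the parameter $T$ below. Thus we may write $\omega_s\omega_t\le\omega_{s+t}$, $\sum_{s\le t}\omega_{t-s}\omega_s\le\omega_t$ and $\sum_{s\ge t}\omega_s\le\omega_t$.

Given $\epsilon_0>0$, a \emph{$T$-word of length $m\ge0$} is a product
\[
W=(gJM_1)(gJM_2)\cdots(gJM_m)
\]
with real diagonal matrices $M_j$ such that $\|M_j\|\le B$ for all $j$, and $|M_j-a|\le\epsilon_0$ for all but at most $T$ indices. The $M_j$ may depend on $J$ in any way. The first proposition is the local law.

\begin{prop}\label{prop:words}
There is $\epsilon_0>0$ such that for each $T$ the following holds eventually. We have $\|J\|\le3$, and all $T$-words $W,W'$ of lengths $m,m'$ satisfy $\|W\|\le C\mu_0^m$ and
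\begin{equation}\label{eq:ll}
\big\|WW'^\top-c(W,W')\big\|_*\le\omega_{m+m'},\qquad c(W,W')=\one_{m=m'}\prod_{j=1}^mg^2\av{M_jM_j'} .
\end{equation}
\end{prop}

Next we attach covariance matrices to the flow. Put
\[
D_t=[\phi'_t],\qquad V_t=\big[(\phi^2)_t-\phi_t^2-\Delta_t(\phi_t')^2\big],\qquad A_{t,s}=(gJD_{t-1})\cdots(gJD_s),\qquad A_t=A_{t,0},
\]
with $A_{t,t}=I$. Note that $0\le V_t\le1$. Define
\begin{equation}\label{eq:CK}
\bC_0=\Delta I,\qquad \bK_{t,t}=D_t\bC_tD_t+V_t,\qquad \bC_{t+1}=\sigma^2+g^2J\bK_{t,t}J^\top,
\end{equation}
and for $t\ge s$ let
\[
\bK_{t+1,s}=D_{t+1}\,gJ\,\bK_{t,s},\qquad \Xi_{t,s}=\phi_t\phi_s^\top+\bK_{t,s}.
\]
The matrix $\Xi_{t,s}$ is our approximation to $\E\phi(x_t)\phi(x_s)^\top$ when $x_0=h+\sqrt\Delta\,\xi$. Iterating \eqref{eq:CK} gives
\begin{equation}\label{eq:Csum}
\bC_t=\Delta A_tA_t^\top+\sum_{r=1}^tA_{t,r}\big(\sigma^2+g^2JV_{r-1}J^\top\big)A_{t,r}^\top .
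\end{equation}
If the flow starts from $(x,0)$, then $\bK_{0,0}=0$, $(h_1,\Delta_1)=(gJ\phi(x),\sigma^2)$ and $\bC_1=\sigma^2I$. Therefore
\begin{equation}\label{eq:shift}
f_{t+1}(x,0)=f_t(gJ\phi(x),\sigma^2),\qquad \Xi_{t+1,s+1}(x,0)=\Xi_{t,s}(gJ\phi(x),\sigma^2).
\end{equation}

Let $\nabla$ be the gradient in $h$, so that $\nabla f_t$ is an $N\times N$ matrix, and let
\[
\cL=\frac12\sum_k\frac{\partial^2}{\partial h_k^2}-\frac{\partial}{\partial\Delta}.
\]
If $\Theta$ is any of the observables above and $0\le u\le\Delta$, Gaussian integration by parts gives
\begin{equation}\label{eq:heat}
\E\Theta(h+\sqrt u\,\xi,\Delta-u)-\Theta(h,\Delta)=\int_0^u\E\,\cL\Theta(h+\sqrt v\,\xi,\Delta-v)\,\dd v .
\end{equation}

Let $\cU=\{(h,\Delta):|h|+|\Delta-q|\le\epsilon_1\}$, where $\epsilon_1$ is the small constant of Lemma \ref{lem:stab}. We call $(h,\Delta)$ \emph{$T$-regular up to time $t$} if $(h_r,\Delta_r)\in\cU$ whenever $T\le r\le t$. For $t<T$ this is no restriction. The second proposition is the central estimate of the paper.

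\begin{prop}\label{prop:heat}
For each $T$ the following holds eventually. At every point that is $T$-regular up to time $t$, for all test functions $f,\tilde f$ and all $0\le s\le t$,
\begin{gather}
\|\nabla f_t\|+\|\cL f_t\|\le\omega_t,\qquad \one_{s<t}\big\|\diag\big(\nabla f_t(\nabla\tilde f_s)^\top\big)\big\|\le\omega_t,\label{eq:heat1}\\
\cL\Xi_{t,s}=(\cL\phi_t)\phi_s^\top+\phi_t(\cL\phi_s)^\top+O_2(\omega_t).\label{eq:heat2}
\end{gather}
\end{prop}

The third proposition removes the regularity assumption. Its proof uses Proposition \ref{prop:heat} only for $t<T$.

\begin{prop}\label{prop:relax}
There is $C$ such that eventually $|h_t|+|\Delta_t-q|\le C\mu^t$ for all $t\ge1$ and all initial points.
\end{prop}

Consequently, for one fixed $T$, all points are $T$-regular up to every time. In the rest of this section we fix $J$ for which the three propositions hold with this $T$.

\begin{proof}[Proof of Theorem \ref{thm:mf}]
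Let $P$ be the transition operator of the chain and $R_j=P[f_j(\cdot,0)]-f_{j+1}(\cdot,0)$. By \eqref{eq:shift}, \eqref{eq:heat} and \eqref{eq:heat1}, we have $\|R_j(x)\|\le\omega_j$ for every $x$. Since $f_0(\cdot,0)=f$,
\[
P^tf-f_t(\cdot,0)=\sum_{j<t}P^{t-j-1}R_j ,
\]
and the right-hand side has norm at most $\sum_j\omega_j\le C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let the chain be stationary. For $0\le u\le\sigma^2$ put $y_u=(gJ\phi(x_0)+\sqrt u\,\xi_1,\ \sigma^2-u)$, so that $y_{\sigma^2}=(x_1,0)$. Fix a unit vector $v$. We claim that
\begin{equation}\label{eq:step}
\big\|v^\top\big(\phi_s(y_u)-\phi_{s+1}(x_0,0)\big)\big\|_{L^2}\le\omega_s .
\end{equation}
Indeed, given $x_0$, the mean is at most $\omega_s$ in modulus by \eqref{eq:shift}, \eqref{eq:heat} and \eqref{eq:heat1}. The conditional standard deviation is at most $\omega_s$ by \eqref{eq:heat1} and the Gaussian Poincar\'e inequality.

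Let $n_s=\|v^\top\phi_s(x_0,0)\|_{L^2}$. Stationarity and \eqref{eq:step} with $u=\sigma^2$ give $n_s\le n_{s+1}+\omega_s$. By Proposition \ref{prop:relax}, $n_s\to0$ as $s\to\infty$ with $N$ fixed. Hence $n_s\le\omega_s$. Taking $s=0$, and using \eqref{eq:step} once more, we obtain
\begin{equation}\label{eq:op}
\|K(0)\|\le C,\qquad \big\|\E\phi_s(y_u)\phi_s(y_u)^\top\big\|\le C\quad\text{for all $s$ and $u$}.
\end{equation}

For random vectors $Y,Z$, the Cauchy--Schwarz inequality applied to each row gives
\begin{equation}\label{eq:CS}
\|\E ZY^\top\|_2^2\le\|\E YY^\top\|\;\E\|Z\|^2 .
\end{equation}
Together with \eqref{eq:heat1}, \eqref{eq:heat2} and \eqref{eq:op}, this shows that $\|\E\,\cL\Xi_{s+\tau,s}(y_u)\|_2\le\omega_s$, uniformly in $\tau$. By stationarity, \eqref{eq:shift} and \eqref{eq:heat},
\begin{equation}\label{eq:tel}
\E\,\Xi_{s+\tau,s}(x_0,0)-\E\,\Xi_{s+1+\tau,s+1}(x_0,0)=\int_0^{\sigma^2}\E\,\cL\Xi_{s+\tau,s}(y_u)\,\dd u=O_2(\omega_s).
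\end{equation}

We sum \eqref{eq:tel} over $s\ge0$ and identify the two ends. At $s=0$ we have $\Xi_{\tau,0}(x,0)=\phi_\tau(x,0)\phi(x)^\top$. By Theorem \ref{thm:mf}, \eqref{eq:op} and \eqref{eq:CS}, its expectation is $K(\tau)+O_2(1)$.

As $s\to\infty$ with $N$ fixed, Proposition \ref{prop:relax} gives $\phi_s\to0$, $D_s\to a$ and $V_s\to\chi-qa^2$, uniformly in the initial point. The $r$-th term of \eqref{eq:Csum} has norm at most $C\mu_0^{2(t-r)}$, so $\bC_s$ and $\bK_{s,s}$ converge uniformly. By \eqref{eq:CK}, the limit $\bK$ of $\bK_{s,s}$ satisfies
\[
\bK=a^2\sigma^2+\chi-qa^2+\alpha^2J\bK J^\top=\kappa+\alpha^2J\bK J^\top,
\]
where we used $q=\sigma^2+g^2\chi$. Thus $\bK=\kappa S$ and $\Xi_{s+\tau,s}\to\kappa(\alpha J)^\tau S$. This proves \eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Almost surely $J$ converges in $*$-moments to $c$. By \eqref{eq:pow}, the series for $S$ converges in norm, uniformly in large $N$. Part (1) now follows from \eqref{eq:main} and the Hoffman--Wielandt inequality.

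Counting non-crossing pairings shows that $c^k(c^*)^kc^l(c^*)^l$ has trace $1+\min(k,l)$. Hence
\[
\av{S}\to\frac1{1-\alpha^2},\qquad \av{S^2}\to\frac1{(1-\alpha^2)^2(1-\alpha^4)},
\]
and (2) follows from \eqref{eq:main}.

The event \eqref{eq:main} is invariant under permutations of the neurons. So the second moment of $K(0)_{12}-\kappa S_{12}$ on this event is at most $C^2/(N(N-1))$. By orthogonal invariance, $S_{12}$ has the law of $u^\top Sv$, where $(u,v)$ is an independent uniform orthonormal pair. Given $S$ and $u$, the variable $\sqrt N u^\top Sv$ is asymptotically normal with variance $\|Su\|^2-(u^\top Su)^2$. This variance equals $\av{S^2}-\av{S}^2+o(1)$ in probability, which proves (3).

For (4), let $y=gJ\phi(x_0)$. Conditioning on $x_0$ shows that $K(0)$ dominates the diagonal matrix with entries $\E\Var_\zeta\phi(y_i+\sigma\zeta)$. These entries are bounded below, because $\E y_i^2\le9g^2\|K(0)\|\le C$ and $\phi$ is not constant. Thus $\|K(0)^{-1}\|\le C$, while $K(1)-\alpha JK(0)=O_2(1)$ by \eqref{eq:main}.
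\end{proof}

\section{Proof of Proposition \ref{prop:words}}\label{sec:words}

We use Gaussian concentration in the following form. Suppose that a real function of $J$ is $L$-Lipschitz for $\|\cdot\|_2$ on a set $\cG$, and that its modulus is at most $b$ on a subset of $\cG$ of probability greater than $1/2$. Then the probability that $J\in\cG$ and the modulus exceeds $b+Lr$ is at most $e^{-Nr^2/2}$. To see this, extend the modulus from $\cG$ to an $L$-Lipschitz function on all matrices, and note that its median is at most $b$. Recall also that $\|J\|\le3$ outside an event of exponentially small probability.

\subsection{The norm bound}
We need one consequence of \cite[Theorem 2.3]{EJ}. For a fixed polynomial $f$ and deterministic $A$ with $\|A\|\le1$, that theorem shows that $\Tr f(J)A$, restricted to an event of probability $1-o(1)$, has mean $f(0)\Tr A+O(|\av A|)+o(1)$ and variance $O(\av{AA^*})+o(1)$. Taking $A=vu^\top$, we see that for fixed $r\ge1$, $u^\top J^rv\to0$ in probability, uniformly in deterministic unit vectors $u,v$. This also follows from \cite[Lemma 2.3]{Tao}.

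The function $u^\top J^rv$ is $r3^{r-1}$-Lipschitz on $\{\|J\|\le3\}$. So for each $\eta>0$ it exceeds $\eta/2$ in modulus on this set with probability at most $e^{-c(r,\eta)N}$. We take a union bound over $1/4$-nets of the unit spheres of all coordinate subspaces of dimension at most $\delta N$. These nets have $\exp(O(\delta\log(1/\delta))N)$ points in total. Hence, for $\delta=\delta(r,\eta)$ small and outside an exponentially unlikely event,
\begin{equation}\label{eq:sparse}
\|[\one_{\Lambda}]J^r[\one_{\Lambda'}]\|\le\eta\quad\text{for all index sets $\Lambda,\Lambda'$ with at most $\delta N$ elements.}
\end{equation}

Now consider diagonal matrices with
\begin{equation}\label{eq:wide}
\|M_j\|\le B+1,\qquad |M_j-a|\le2\epsilon_0 .
\end{equation}
By Chebyshev's inequality we can write $M_j=a+Y_j+Z_j$, where $Y_j$ is bounded and has at most $2\epsilon_0N$ nonzero entries, and $\|Z_j\|\le\sqrt{2\epsilon_0}$. Expand $(gJM_1)\cdots(gJM_k)$ accordingly.

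Fix $\alpha'\in(\alpha,\mu_0)$. By \eqref{eq:pow}, the terms with no $Z$ and at most one $Y$ have total norm at most $Ck(\alpha')^k$, with $C$ independent of $k$. Choose $k$ so that this is at most $\mu_0^k/2$. Every other term contains a factor $Z_j$ or a block $Y_jJ^rY_{j+r}$ with $1\le r<k$. By \eqref{eq:sparse}, these terms have total norm at most $\mu_0^k/2$ if $\epsilon_0$ is small. We also take $\epsilon_0<1$ so small that $g(a+2\epsilon_0)<\mu_0$.

Let $\cG$ be the event that $\|J\|\le3$ and that all products of length $k$ satisfying \eqref{eq:wide} have norm at most $\mu_0^k$. We have shown that its complement has probability $O(N^{-2})$. Call a product \emph{wide} if $\|M_j\|\le B+1$ for all $j$ and \eqref{eq:wide} holds with at most $T$ exceptions. Cutting into blocks of length $k$ shows that on $\cG$ every wide product of length $m$ has norm at most $C\mu_0^m$. This includes all $T$-words.

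\subsection{Entries for fixed diagonal matrices}
Let $W,W'$ be wide products with deterministic $M_j,M'_j$ and $m\ge m'$. We claim that for all $i,j$,
\begin{equation}\label{eq:entry}
\big\|\one_\cG\big((WW'^\top)_{ij}-c(W,W')\one_{i=j}\big)\big\|_{L^4}\le N^{-1/2}\omega_{m+m'} .
\end{equation}
Let $u_0,u_0'$ be the $i$-th and $j$-th coordinate vectors, and put $M'_k=0$ for $k>m'$. Define recursively
\[
u_{k+1}=M_{k+1}\,gJ^\top(1-\Pi_k)u_k,\qquad u'_{k+1}=M'_{k+1}\,gJ^\top(1-\Pi_k)u'_k,
\]
where $\Pi_k$ is the orthogonal projection onto the span of $\{u_l,u_l':l<k\}$. Let $\mathcal F_k$ be generated by $J^\top u_l$ and $J^\top u_l'$ for $l<k$. Then $u_k$, $u_k'$ and $\Pi_{k+1}$ are $\mathcal F_k$-measurable. Given $\mathcal F_k$, the matrix $J^\top(1-\Pi_k)$ has the same law as if $J$ were sampled afresh. So the $N\times2$ matrix $J^\top(1-\Pi_k)(u_k,u_k')$ has independent centered Gaussian rows, with covariance $N^{-1}$ times the Gram matrix of $(1-\Pi_k)u_k$ and $(1-\Pi_k)u_k'$.

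In particular $\|u_{k+1}\|_{L^8}\le(g|M_{k+1}|+CN^{-1/2})\|u_k\|_{L^8}$. Since $\Pi_{k+1}$ has rank at most $2k+2$, we obtain for large $N$
\begin{equation}\label{eq:u}
\|u_k\|_{L^8}\le\omega_k,\qquad \|\Pi_ku_k\|_{L^8}\le N^{-1/2}\omega_k,
\end{equation}
and the same holds for $u'_k$. Moreover, with errors measured in $L^4$,
\[
u_{k+1}^\top u_{k+1}'=g^2\av{M_{k+1}M'_{k+1}}\,u_k^\top(1-\Pi_k)u_k'+O(N^{-1/2}\omega_{2k})
=g^2\av{M_{k+1}M'_{k+1}}\,u_k^\top u_k'+O(N^{-1/2}\omega_{2k}).
\]
All but at most $2T$ of the factors $g^2\av{M_kM_k'}$ have modulus at most $\mu^2$. For $m=m'$, iteration therefore gives $u_m^\top u_m'=c(W,W')\one_{i=j}+O(N^{-1/2}\omega_{2m})$. For $m>m'$ we have $|u_m^\top u'_{m'}|\le\|\Pi_mu_m\|\|u'_{m'}\|$, which is $O(N^{-1/2}\omega_{m+m'})$ by \eqref{eq:u}.

Finally,
\[
W^\top u_0-u_m=\sum_{k<m}(M_m\,gJ^\top)\cdots(M_{k+1}\,gJ^\top)\Pi_ku_k .
\]
On $\cG$, the norm bound and \eqref{eq:u} show that this has $L^8$ norm at most $N^{-1/2}\omega_m$. The same applies to $W'$, and \eqref{eq:entry} follows.

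\subsection{Uniformity}
Put $\mathcal E=WW'^\top-c(W,W')$. Summing \eqref{eq:entry} over the entries gives $\E\one_\cG\|\mathcal E\|_*\le\omega_{m+m'}$. Replacing the factors $J$ one at a time and using the norm bound, we see that $\|\mathcal E\|_*$ is $\omega_{m+m'}$-Lipschitz on $\cG$. By Markov's inequality and concentration,
\[
\mathbf P\big(\cG\cap\{\|\mathcal E\|_*>(1+r)\,\omega_{m+m'}\}\big)\le e^{-Nr^2/2}.
\]
There are at most $e^{C(m+m')N}$ pairs of wide products whose diagonal entries lie in $\epsilon_0\mathbb Z$. Take $r=C'\sqrt{1+m+m'}$ with $C'$ large, and sum over these pairs and over $m,m'$. By the Borel--Cantelli lemma, \eqref{eq:ll} holds eventually for all of them.

Every diagonal matrix is a convex combination of matrices with entries in $\epsilon_0\mathbb Z$ that lie within $\epsilon_0$ of it in operator norm. This rounding turns $T$-words into wide products. Since $\mathcal E$ is linear in each $M_j$ and each $M'_j$ separately, \eqref{eq:ll} extends to all $T$-words. \qed

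\section{Proof of Proposition \ref{prop:heat}}\label{sec:heat}

This section is deterministic. We fix $J$ for which Proposition \ref{prop:words} holds for $(T+2)$-words.

\subsection{First derivatives}
The derivative of $\E f(x+\sqrt\Delta\zeta)$ in $\Delta$ is half of its second derivative in $x$. So a variation $(p_t,\gamma_t)$ of $(h_t,\Delta_t)$ satisfies
\begin{equation}\label{eq:lin}
p_{t+1}=gJ\big(D_tp_t+\tfrac12\gamma_t\phi_t''\big),\qquad \gamma_{t+1}=g^2\av{b_tp_t}+\beta_t\gamma_t,
\end{equation}
where $b_t=(\phi^2)'_t-2\phi_t\phi'_t$ and $\beta_t=\frac12g^2\av{(\phi^2)''_t-2\phi_t\phi_t''}$. The point $(0,q)$ is fixed by the flow, and there $D_t=a$, $\phi''_t=0$ and $\beta_t=F'(q)$.

\begin{lem}\label{lem:stab}
There are $\epsilon_1>0$ and $C_1\ge1$, independent of $T$, with the following properties. If $(h_r,\Delta_r)\in\cU$ for all $r<t$, then $|D_r-a|\le\epsilon_0$ for these $r$, and solutions of \eqref{eq:lin} satisfy $|p_t|+|\gamma_t|\le C_1\mu^t(|p_0|+|\gamma_0|)$. If $|h_0|+|\Delta_0-q|\le\epsilon_1/C_1$, then $|h_t|+|\Delta_t-q|\le\epsilon_1\mu^t$ for all $t$.
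\end{lem}

\begin{proof}
In $\cU$ we have $|D_r-a|+|\phi_r''|+|\beta_r-F'(q)|\le C\epsilon_1$. For small $\epsilon_1$, the matrices $A_{t,s}$ are therefore $0$-words, and $|\beta_r|\le\mu_0$. Hence
\[
|p_t|\le C\mu_0^t|p_0|+C\epsilon_1\sum_{s<t}\mu_0^{t-s}|\gamma_s|,\qquad |\gamma_t|\le\mu_0^t|\gamma_0|+C\sum_{s<t}\mu_0^{t-s}|p_s| .
\]
The maxima $\bar p$ and $\bar\gamma$ of $\mu^{-s}|p_s|$ and $\mu^{-s}|\gamma_s|$ over $s\le t$ thus satisfy $\bar p\le C|p_0|+C\epsilon_1\bar\gamma$ and $\bar\gamma\le|\gamma_0|+C\bar p$. For small $\epsilon_1$ this proves the first claim.

The second follows by induction on $t$, for all initial points in the stated convex set at once. Indeed, their trajectories lie in $\cU$ before time $t$, so we can integrate the first bound along the segment from $(0,q)$ to $(h_0,\Delta_0)$.
\end{proof}

From now on the initial point is $T$-regular up to the largest time considered. Then each $A_{t,s}$ is a $T$-word. At most $T$ steps of \eqref{eq:lin} take place outside $\cU$, and each expands by a bounded factor. So the propagator of \eqref{eq:lin} from time $s$ to time $t$ has norm at most $C\mu^{t-s}$ with respect to $|p|+|\gamma|$.

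Put $Q_t=\nabla h_t$ and let $d_t\in\R^N$ be the gradient of $\Delta_t$. We get $\|Q_t\|\le\omega_t$ and $\|d_t\|\le N^{-1/2}\omega_t$. It follows that
\[
Q_t-A_t=\tfrac12\sum_{s<t}A_{t,s+1}\,gJ\,\phi_s''d_s^\top=O_2(\omega_t).
\]
Suppose that $U_t=u(h_t,\Delta_t)$ coordinatewise, where $u:\R\times[0,\bar q]\to\R$ has bounded first derivatives. Examples are $f_t$ and $\diag V_t$. Then
\begin{equation}\label{eq:grad}
\nabla U_t=[\partial_1u]A_t+O_2(\omega_t),\qquad \|\nabla U_t\|\le\omega_t .
\end{equation}
Let $w_t=c(A_t,A_t)=\prod_{r<t}g^2\av{D_r^2}$, so that $w_t\le\omega_t$. For two such observables and $s\le t$, the local law \eqref{eq:ll} and \eqref{eq:grad} give
\begin{equation}\label{eq:gram}
\big\|\nabla U_t(\nabla\tilde U_s)^\top-\one_{s=t}\,w_t[\partial_1u\,\partial_1\tilde u]\big\|_*\le\omega_t .
\end{equation}
This proves all of \eqref{eq:heat1} except the bound on $\cL f_t$.

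\subsection{Proof of \eqref{eq:heat1}}
Set $p_t=\cL h_t$ and $\gamma_t=\cL\Delta_t+w_t$. Then $p_0=0$ and $\gamma_0=-1+1=0$. By the chain rule and \eqref{eq:gram},
\begin{equation}\label{eq:Lf}
\begin{split}
\cL f_t&=f_t'\,p_t+\tfrac12f_t''\big(\cL\Delta_t+\diag Q_tQ_t^\top\big)+\tfrac12f_t'''\,(Q_td_t)+\tfrac18\|d_t\|^2f_t''''\\
&=f_t'\,p_t+\tfrac12\gamma_tf_t''+O(\omega_t).
\end{split}
\end{equation}
We now apply $\cL$ to \eqref{eq:flow}, using the product rule $\cL(uv)=u\cL v+v\cL u+\nabla u\cdot\nabla v$. This gives $p_{t+1}=gJ\cL\phi_t$ and
\[
\cL\Delta_{t+1}=g^2\av{\cL((\phi^2)_t)-2\phi_t\cL\phi_t}-g^2\av{\nabla\phi_t(\nabla\phi_t)^\top}.
\]
By \eqref{eq:gram}, the subtracted term equals $w_{t+1}+O(N^{-1/2}\omega_t)$. Inserting \eqref{eq:Lf}, we find that $(p_t,\gamma_t)$ solves \eqref{eq:lin} with zero initial data and a forcing of size $N^{-1/2}\omega_t$ in the norm $|p|+|\gamma|$. The propagator bound yields
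\begin{equation}\label{eq:pg}
\|p_t\|\le\omega_t,\qquad |\cL\Delta_t+w_t|\le N^{-1/2}\omega_t .
\end{equation}
Returning to \eqref{eq:Lf}, we conclude that $\|\cL f_t\|\le\omega_t$.

\subsection{Proof of \eqref{eq:heat2}}
For a scalar $c$ and matrices $L,R$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:had}
\|L\circ R\|_2\le\big(|c|+\|L-c\|_*\big)\|R\|_* .
\end{equation}
Each term in \eqref{eq:Csum} is a scalar multiple of some $WW'^\top$. For the terms containing $V_{r-1}$, take $W=A_{t,r}(gJV_{r-1})$ and $W'=A_{t,r}(gJI)$. The sum $c_t$ of the corresponding scalars in \eqref{eq:ll} satisfies $c_0=\Delta$ and $c_{t+1}=\sigma^2+g^2\av{D_t^2}c_t+g^2\av{V_t}$. By the definition of $V_t$, this is also the recursion for $\Delta_t$. Hence $c_t=\Delta_t$, and
\begin{equation}\label{eq:Cbd}
\|\bC_t-\Delta_t\|_*\le C,\qquad \|\bC_t\|+\|\bK_{t,s}\|\le C .
\end{equation}

The product rule will produce matrices of the form $\mathcal X_t(Y)_{ij}=\nabla(\phi'_t)_i\cdot\nabla Y_{ij}$. They are small when $Y$ involves only earlier times.

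\begin{lem}\label{lem:cross}
If $Y=\bC_t$, or $Y=gJ\bK_{t-1,s}$ with $s<t$, then $\|\mathcal X_t(Y)\|_2\le\omega_t$.
\end{lem}

\begin{proof}
Note that $gJ\bK_{t-1,s}=A_{t,s+1}\,gJ\,(D_s\bC_sD_s+V_s)$. So in both cases \eqref{eq:Csum} writes $Y$ as a sum of $O(t+1)$ products $WW'^\top M$ with bounded coefficients that do not depend on $h$. Here $W,W'$ are words of length at most $t$, and $M$ is $I$ or $D_s$. Every diagonal factor is $I$, $D_r$ or $V_r$ with $r<t$.

Differentiating gives $O((t+1)^2)$ terms $L[\partial U_r]R$, where $U_r$ is $\phi'_r$ or $\diag V_r$. The initial segment $L$ is again a $(T+2)$-word times a transposed $(T+2)$-word, after inserting a last factor $I$ if necessary. Also $\|R\|\le C$. Such a term contributes
\[
\big(L\circ\big(\nabla\phi_t'(\nabla U_r)^\top\big)\big)R
\]
to $\mathcal X_t(Y)$. Since $r\ne t$, the bounds \eqref{eq:ll}, \eqref{eq:gram} and \eqref{eq:had} show that it is $O_2(\omega_t)$.
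\end{proof}

We first treat equal times. Since $\bC_t$ is symmetric,
\begin{multline*}
\cL(D_t\bC_tD_t)=D_t(\cL\bC_t)D_t+[\cL\phi_t']\bC_tD_t+D_t\bC_t[\cL\phi'_t]\\
+\mathcal X_t(\bC_t)D_t+D_t\mathcal X_t(\bC_t)^\top+\bC_t\circ\big(\nabla\phi_t'(\nabla\phi_t')^\top\big).
\end{multline*}
The four middle terms are $O_2(\omega_t)$ by \eqref{eq:heat1}, \eqref{eq:Cbd} and Lemma \ref{lem:cross}. By \eqref{eq:gram}, \eqref{eq:had} and \eqref{eq:Cbd}, the last term equals $w_t\Delta_t[(\phi_t'')^2]+O_2(\omega_t)$.

This leading contribution is cancelled by $V_t$. Indeed, \eqref{eq:heat1}, \eqref{eq:gram} and \eqref{eq:pg} give $\cL((\phi^2)_t)=O(\omega_t)$ and
\[
\cL(\phi_t^2)=w_t(\phi_t')^2+O(\omega_t),\qquad \cL\big(\Delta_t(\phi'_t)^2\big)=-w_t(\phi_t')^2+w_t\Delta_t(\phi_t'')^2+O(\omega_t).
\]
Thus $\cL V_t=-w_t\Delta_t[(\phi_t'')^2]+O_2(\omega_t)$, and
\begin{equation}\label{eq:LK}
\cL\bK_{t,t}=D_t(\cL\bC_t)D_t+O_2(\omega_t).
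\end{equation}

Let $\mathbf E_t=\cL\bC_t+A_tA_t^\top$. Then $\mathbf E_0=0$, and by \eqref{eq:CK} and \eqref{eq:LK},
\[
\mathbf E_{t+1}=(gJD_t)\mathbf E_t(gJD_t)^\top+O_2(\omega_t).
\]
The norm bound for words gives $\|\mathbf E_t\|_2\le\omega_t$.

For general times, let $\mathbf G_{t,s}=\cL\bK_{t,s}+D_tA_tA_s^\top D_s$. We have just shown that $\|\mathbf G_{s,s}\|_2\le\omega_s$. For $t\ge s$, the product rule gives
\[
\mathbf G_{t+1,s}=D_{t+1}\,gJ\,\mathbf G_{t,s}+[\cL\phi'_{t+1}]\,gJ\bK_{t,s}+\mathcal X_{t+1}(gJ\bK_{t,s})=D_{t+1}\,gJ\,\mathbf G_{t,s}+O_2(\omega_t).
\]
Hence $\|\mathbf G_{t,s}\|_2\le\omega_t$. Finally,
\[
\cL\Xi_{t,s}=(\cL\phi_t)\phi_s^\top+\phi_t(\cL\phi_s)^\top+\nabla\phi_t(\nabla\phi_s)^\top+\cL\bK_{t,s}.
\]
By \eqref{eq:grad}, the last two terms add up to $\mathbf G_{t,s}+O_2(\omega_t)$. This proves \eqref{eq:heat2}. \qed

\section{Proof of Proposition \ref{prop:relax}}\label{sec:relax}

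If $\|J\|\le3$, then after one step every trajectory lies in $\cK=\{|h|\le3g\}\times[\sigma^2,\bar q]$ and stays there. By Lemma \ref{lem:stab}, it suffices to find a deterministic $T$ such that eventually every trajectory starting in $\cK$ visits
\[
\cU'=\{|h|+|\Delta-q|\le\epsilon_1/C_1\}
\]
by time $T$. We argue by contradiction, passing to the limit $N\to\infty$.

\subsection{Bounded times}
Start the chain from $x_0=h+\sqrt\Delta\,\xi_0$. Fix $n$ and bounded test functions $f^0,\dots,f^n$, and put $\Theta=f^0_0f^1_1\cdots f^n_n$. Proposition \ref{prop:heat} with $T=n+1$ applies at every point. By the product rule and \eqref{eq:heat1}, $\|\cL\Theta\|\le C$. So \eqref{eq:heat} gives $\E\Theta(x_0,0)=\Theta(h,\Delta)+O(1)$. By \eqref{eq:shift}, $\Theta(x,0)$ is $f^0(x)$ times the value of $f^1_0\cdots f^n_{n-1}$ at $(gJ\phi(x),\sigma^2)$. Induction on $n$ and the Markov property now give
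\[
\E\prod_{t=0}^nf^t(x_t)=\Theta(h,\Delta)+O(1).
\]
The average $\av{\prod_tf^t(x_t)}$ is a $CN^{-1/2}$-Lipschitz function of $(\xi_0,\dots,\xi_n)$. Hence, uniformly in $(h,\Delta)$,
\begin{equation}\label{eq:lln}
\Big\|\Big\langle\prod_{t=0}^nf^t(x_t)\Big\rangle-\Big\langle\prod_{t=0}^nf_t^t\Big\rangle\Big\|_{L^2}\le CN^{-1/2}.
\end{equation}

We need one more property of $J$. For a path $x=(x_0,\dots,x_n)$, let
\[
\Gamma(x)_{st}=\sigma^2\one_{s=t}+g^2\av{\phi(x_{s-1})\phi(x_{t-1})},\qquad 1\le s,t\le n .
\]
Write $\varphi_\Gamma$ for the centered Gaussian density with covariance $\Gamma$. For a probability density $\psi$ on $\R^{n+1}$, put
\[
\mathcal Z_\psi=\int\prod_{t=1}^n\varphi_{\sigma^2I}\big(x_t-gJ\phi(x_{t-1})\big)\prod_{i=1}^N\frac{\psi(x_{0,i},\dots,x_{n,i})}{\varphi_{\Gamma(x)}(x_{1,i},\dots,x_{n,i})}\,\dd x .
\]
For a fixed path, the average of the first product over $J$ is exactly the product of the denominators. Thus $\E\mathcal Z_\psi=1$, and eventually
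\begin{equation}\label{eq:Z}
\mathcal Z_\psi\le e^{\sqrt N}.
\end{equation}
We use this for all $n$ and for the densities proportional to $\exp(f(y)-\sum_t|y_t|)$, where $f$ runs over a countable uniformly dense subset of $C_c(\R^{n+1})$.

\subsection{A limiting trajectory and its entropy}
We have countably many estimates that hold eventually: Proposition \ref{prop:words} for each $T$, and \eqref{eq:Z} for each $\psi$. Enumerate them, and suppose that the required $T$ does not exist. Then for every $T$ we can choose a dimension $N\ge T$, a matrix $J$ satisfying the first $T$ estimates, and a trajectory in $\cK$ that avoids $\cU'$ up to time $T$. Below, $N\to\infty$ along this deterministic sequence.

Pass to a subsequence along which every $\Delta_t$ converges, and keep the same name for the limit. We may also assume that for every $n$ the empirical law of the coordinates of $(h_0,\dots,h_n)$ converges weakly to the law of $(H_0,\dots,H_n)$. Then $\E H_t^2\le9g^2$. Let $X_t=H_t+\sqrt{\Delta_t}\zeta_t$, with independent standard Gaussian $\zeta_t$ that are independent of $H$. Put $\Phi_v(x)=\E\phi(x+\sqrt v\zeta)$, and for $s,t\ge1$ define
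\begin{equation}\label{eq:Gamma}
\Gamma_{st}=\sigma^2\one_{s=t}+g^2\E\phi(X_{s-1})\phi(X_{t-1})
=\Delta_t\one_{s=t}+g^2\E\Phi_{\Delta_{s-1}}(H_{s-1})\Phi_{\Delta_{t-1}}(H_{t-1}).
\end{equation}
The second equality follows from the recursion for $\Delta_t$. Let $\bP$ be the law of $(X_t)_{t\ge1}$, and let $\bQ$ be the centered Gaussian law with covariance $\Gamma$. Write $\KL_s$ for the relative entropy of $\bP$ with respect to $\bQ$ on the coordinates $t>s$. It is nonincreasing in $s$.

\begin{lem}\label{lem:ent}
For $s\ge0$ and every finite linear combination $Y$ of $X_{s+1},X_{s+2},\dots$,
\begin{equation}\label{eq:ent}
\KL_s\le\frac12\log\frac{\E(X_s-Y)^2}{\Delta_s}.
\end{equation}
\end{lem}

\begin{proof}
The flow can be restarted from $(h_s,\Delta_s)\in\cK$, so we may assume $s=0$. Run the chain from $x_0=h_0+\sqrt{\Delta_0}\xi_0$, and write $\mathcal Z_\psi$ as an expectation over this chain. Jensen's inequality and \eqref{eq:Z} give
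\[
\E\av{\log\psi(x_0,\dots,x_n)}-\E\av{\log\varphi_{\Gamma(x)}(x_1,\dots,x_n)}+\tfrac12\log(2\pi e\Delta_0)\le N^{-1/2}.
\]
By \eqref{eq:lln} with trigonometric test functions, the empirical law of $(x_0,\dots,x_n)$ converges in probability to the law of $(X_0,\dots,X_n)$. In particular $\Gamma(x)$ converges to the $n\times n$ corner of $\Gamma$, which we also call $\Gamma$. The second moments $\E|x_t|^2$ are bounded and $\log\psi$ grows linearly, so the first term converges. To the second term we apply Fatou's lemma, which is allowed because $\Gamma(x)\ge\sigma^2$. We obtain
\[
\E\log\psi(X_0,\dots,X_n)-\E\log\varphi_\Gamma(X_1,\dots,X_n)+\tfrac12\log(2\pi e\Delta_0)\le0 .
\]
Let $\mathsf h$ denote differential entropy, which is finite for these vectors. By the Donsker--Varadhan formula, the supremum of the first term over our family of densities is $-\mathsf h(X_0,\dots,X_n)$. So the relative entropy on the first $n$ coordinates is at most
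\[
\mathsf h(X_0\mid X_1,\dots,X_n)-\tfrac12\log(2\pi e\Delta_0).
\]
For large $n$, the conditional entropy is at most $\mathsf h(X_0-Y)\le\frac12\log(2\pi e\,\E(X_0-Y)^2)$. Now let $n\to\infty$.
\end{proof}

Taking $Y=0$ gives $\KL_0<\infty$, so $\bP$ has a density $\varrho\in L\log L$ with respect to $\bQ$. Moreover, every $Y$ in the closed linear span of the coordinates in $L^2(\bQ)$ satisfies
\begin{equation}\label{eq:DV}
\E_\bP Y^2\le C\,\E_\bQ Y^2,
\end{equation}
by the entropy inequality applied to $Y^2/(4\E_\bQ Y^2)$.

\subsection{Recurrence}
We next show that $X_s$ can be predicted from its future, up to its own noise, along a sequence of times. By a diagonal argument, choose $t_j\to\infty$ such that for every $r\ge0$:
\begin{itemize}
\item $X_{t_j+r}$ converges weakly in $L^2(\bQ)$ to a limit $Z_r$, whose variance we call $z_r$;
\item the $\bQ$-variance of $U_{j,r}=X_{t_j+r}-Z_r$ converges to some $v_r\le\bar q$;
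\item $\Delta_{t_j+r}$ converges to some $\delta_r\ge\sigma^2$.
\end{itemize}
For every $s$, the variable $Z_r$ belongs to the closed linear span of $\{X_t:t>s\}$. By the second formula in \eqref{eq:Gamma},
\[
2v_r=\lim_i\lim_j\E_\bQ(X_{t_i+r}-X_{t_j+r})^2\ge2\delta_r ,
\]
so $e_r=v_r-\delta_r\ge0$.

Under $\bQ$ all these variables are jointly Gaussian, and $U_{j,r}$ is weakly null. So it is asymptotically independent of $Z_r$ and of any finite set of coordinates. Since bounded continuous cylinder functions are dense in $L^1(\bQ)$,
\begin{equation}\label{eq:stable}
\E_\bQ[R\,f(Z_r,U_{j,r})]\longrightarrow\E_\bQ[R\,f(Z_r,\sqrt{v_r}\zeta)]
\end{equation}
for all $R\in L^1(\bQ)$ and all bounded continuous $f$. Taking $R$ to be $\varrho$ times a bounded variable, we see that the same holds under $\bP$.

Apply this to the first formula in \eqref{eq:Gamma}. We use it at the times $t_i+r+1$ and $t_j+r+1$, letting $j\to\infty$ and then $i\to\infty$, and also on the diagonal. This gives
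\begin{equation}\label{eq:zv}
z_{r+1}=g^2\E_\bP\Phi_{v_r}(Z_r)^2,\qquad v_{r+1}=\sigma^2+g^2\E_\bP\Var_\zeta\phi(Z_r+\sqrt{v_r}\zeta).
\end{equation}
Dividing characteristic functions shows that $H_{t_j+r}$ converges in law to $Z_r+\sqrt{e_r}\zeta$, with $Z_r$ distributed under $\bP$. The second formula in \eqref{eq:Gamma} then gives
\[
z_{r+1}+v_{r+1}=\delta_{r+1}+g^2\E_\bP\Phi_{\delta_r}(Z_r+\sqrt{e_r}\zeta)^2 .
\]
Subtracting the first identity in \eqref{eq:zv}, we get $e_{r+1}=g^2\E_\bP\Var_\zeta\Phi_{\delta_r}(Z_r+\sqrt{e_r}\zeta)$.

Expansion in Hermite polynomials shows that for all $x$, $e\ge0$ and $\delta>0$,
\begin{equation}\label{eq:herm}
\Var_\zeta\Phi_\delta(x+\sqrt e\zeta)\le\frac e{e+\delta}\Var_\zeta\phi(x+\sqrt{e+\delta}\,\zeta).
\end{equation}
Together with \eqref{eq:zv}, this yields
\[
\frac{e_{r+1}}{v_{r+1}}\le\frac{e_r}{v_r}\cdot\frac{v_{r+1}-\sigma^2}{v_{r+1}}\le\theta\,\frac{e_r}{v_r}.
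\]
Hence $e_r\to0$.

\subsection{Conclusion}
By \eqref{eq:DV} and approximation, we may take $s=t_j+r$ and $Y=Z_r$ in \eqref{eq:ent}. The variables $U_{j,r}^2$ are uniformly integrable under $\bP$. This follows from Young's inequality $c\varrho U^2\le(\varrho\log\varrho)_++e^{cU^2}$, with $c$ so small that $e^{cU_{j,r}^2}$ is bounded in $L^2(\bQ)$. So \eqref{eq:stable} gives $\E_\bP U_{j,r}^2\to v_r$. Therefore
\[
\lim_{s\to\infty}\KL_s\le\tfrac12\log(v_r/\delta_r)\qquad\text{for every }r,
\]
and the limit is zero because $e_r\to0$.

By Pinsker's inequality, the total variation distance between $\bP$ and $\bQ$ on the coordinates $t>s$ tends to zero. This has two consequences. First, $\Gamma_{t+1,t+1}=F(\Gamma_{tt})+o(1)$ as $t\to\infty$. By \eqref{eq:F} we get $\Gamma_{tt}\to q$, and hence $z_r+v_r=q$. Second, $Z_r$ has the same law $\mathcal N(0,z_r)$ under $\bP$ as under $\bQ$. Since $\phi$ is odd, \eqref{eq:zv} and \eqref{eq:herm} with $x=0$ give
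\[
z_{r+1}\le\frac{z_r}{q}\,g^2\chi\le\theta z_r .
\]
Thus $q-\delta_r=z_r+e_r\to0$.

Taking $t=t_j+r$, with $r$ large and then $j$ large, we find a fixed time $t$ at which both $|\Delta_t-q|$ and
\[
g^2\E\Phi_{\Delta_{t-1}}(H_{t-1})^2=\Gamma_{tt}-\Delta_t
\]
are as small as we wish. The left-hand side is the limit of $g^2|\phi_{t-1}|^2$, and $|h_t|\le3g|\phi_{t-1}|$. So for large $N$ the chosen trajectories lie in $\cU'$ at time $t$. This contradicts their choice and completes the proof of Proposition \ref{prop:relax}. \qed

\end{document}
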